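\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{{\cal M}}
\newcommand{\E}{{\cal E}}
\newcommand{\A}{{\cal A}}
\newcommand{\Cat}{{\cal C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{rmk}[Thm]{Remark}
\newtheorem{defi}[Thm]{Definition}

\begin{document}

\begin{center}\Large
{\bf Wilson Loops in Finite Dimensional $Q$-Manifolds\\ Do Not Separate Knots}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{abstract}
\noindent A symplectic $Q$-manifold together with a representation gives a knot invariant, the perturbative expectation value of the Wilson loop. We prove that such a theory never separates knots. For every $d$ we construct arbitrarily large sets of distinct prime knots whose Wilson loops agree to all orders, for every symplectic $Q$-manifold of dimension at most $d$ and every representation. The main step is a nilpotence theorem: for a Schur-finite metric Lie algebra in any tensor category, the Jacobi diagrams with an odd number of legs generate a nilpotent ideal, whose order is bounded in terms of the Schur functor alone.
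\end{abstract}
\tableofcontents

\section{Introduction}\label{Intro}
A symplectic $Q$-manifold is a supermanifold $\M$ with an even symplectic form, preserved by an odd vector field $Q$ of square zero. It serves as the target of a three dimensional topological field theory \cite{AKSZ}. Chern-Simons theory, Rozansky-Witten theory \cite{RW} and their hybrids \cite{KS} all arise in this way. A representation of $\M$, that is, a vector bundle with a lift of $Q$, gives a Wilson loop. The purpose of this paper is to decide whether these Wilson loops can tell all knots apart.

The question comes from the work of Qiu and Zabzine \cite{QZ1,QZ2}, who showed that the expectation value of the Wilson loop is a knot invariant, and of Bonechi, Qiu and Zabzine \cite{BQZ}, who put the Wilson loop itself on a firm footing. Their motivation was to go beyond the weight systems of semisimple Lie algebras, which have two known shortcomings. They do not give all Vassiliev invariants \cite{Vogel}, and they do not separate knots, since a Chevalley involution forces a knot $K$ and its reverse $K^r$ to have the same invariants. Kuperberg \cite{Kup} used satellites to turn the second observation into pairs of prime unoriented knots with equal invariants.

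The first shortcoming does disappear for general targets: if families are allowed, every Vassiliev invariant comes from a finite dimensional target (prop.\ref{exhaustive}). For this very reason, the classical argument for the second cannot be repeated. To say that $K$ and $K^r$ have equal Wilson loops in all targets is to say that all Jacobi diagrams with an odd number of legs vanish. This is the long-standing odd Vassiliev conjecture. It was proved at three loops in ref.\cite{MO} and at four loops in ref.\cite{Kup4}, and is open in general.

Our main result, thm.\ref{main}, is that the second shortcoming persists whether or not this conjecture holds. \emph{For every $d$ there are arbitrarily large sets of prime knots, distinct even up to reversal and mirror image, whose Wilson loops agree to all orders for every target of dimension at most $d$ and every representation.} The target may be smooth or holomorphic, compact or not, and the zero locus of $Q$ may be arbitrarily singular. The same knots serve for the symplectic $NQ$-manifolds of degree 2 of all dimensions, and for all finite dimensional metric Lie superalgebras.

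The proof rests on two ideas. The first is that in bounded dimension the odd diagrams, although they may fail to vanish, are \emph{uniformly nilpotent}: the tensor product of any $N$ of them is zero, where $N$ depends on $d$ but neither on the diagrams nor on the target. This is in the spirit of the tensor nilpotence theorem of Hopkins, Neeman and Thomason \cite{Thomason}. There the exponent depends on the morphism, which would not suffice for an identity to all orders. Our tool is the splitting algebra of Deligne \cite{Deligne}, used with both parities at once. The second idea is that an $N$-th order finite difference of the logarithm of a Wilson loop can be realized by an actual pair of knots, by means of cables and connected sums. It extends Kuperberg's use of satellites from vanishing to nilpotence.

The material is arranged as follows. In sec.\ref{sec_WS} we recall how a target produces a weight system, and we treat the $NQ$-manifolds. The nilpotence theorem is proved in sec.\ref{sec_nil}, and the knots are constructed in sec.\ref{sec_WL}. In sec.\ref{sec_sum} we explain what remains open. The proof of one proposition on ordinary Lie superalgebras is left to the appendix.

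We work over $\C$, so bundles on real manifolds are complexified. By a tensor category we mean an essentially small $\C$-linear additive symmetric monoidal category, which need not be abelian. Parity reversal is denoted $\Pi$, and a supermanifold of dimension $p|q$ is said to have dimension $p+q$. Knots lie in $S^3$, are oriented and carry the zero framing.

\section{Weight Systems from Representations of $Q$-Manifolds}\label{sec_WS}
A \emph{metric Lie algebra} in a tensor category $\Cat$ is a Lie algebra object $\g$ with an invariant symmetric pairing $\g\otimes\g\to{\bf 1}$ that has an inverse ${\bf 1}\to\g\otimes\g$, the Casimir. Following Kapranov \cite{Kapranov} and Roberts and Willerton \cite{RobWil}, we describe each target by such an object.

\begin{Exa}\label{ex_smooth} Smooth symplectic $Q$-manifolds

\rm Let $\Cat$ be the category of representations of $(\M,Q)$, with the even $Q$-closed bundle maps modulo the exact ones as morphisms. Choose a torsion-free connection on $T\M$ and a connection on a representation $\E$. The commutator $\mathrm{At}=[L_Q,\nabla]$ is a $Q$-closed tensor, the Atiyah cocycle, and on $T\M$ it is symmetric \cite{MSX}. For every $Q$-closed tensor $\tau$ we have
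\begin{equation}
\mathrm{At}\cdot\tau=L_Q(\nabla\tau),\label{atiyah}
\end{equation}
so $\tau$ is invariant under $\mathrm{At}$ in $\Cat$. Take for $\tau$ the cocycle of $T\M$, the symplectic form and the cocycle of $\E$. This shows that $\g=\Pi T\M$ is a metric Lie algebra in $\Cat$, and that $\E$ is a $\g$-module.
\end{Exa}

\begin{Exa}\label{ex_hol} Holomorphic symplectic $Q$-manifolds

\rm One uses the holomorphic tangent bundle and Dolbeault forms, and replaces $Q$ by $Q+\bar\partial$ in Eq.\ref{atiyah}. The case $Q=0$ is Rozansky-Witten theory.
\end{Exa}

\begin{Exa}\label{ex_family} Families of Lie superalgebras

\rm Let $R$ be any supercommutative algebra, possibly with nilpotents, and $\Cat$ the category of free $R$-supermodules of finite rank. A metric Lie algebra $\g$ in $\Cat$ is a family of symplectic $Q$-manifolds $\Pi\g$ over $\mathrm{Spec}\,R$. Its representations are the $\g$-modules in $\Cat$.
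\end{Exa}

We call any of these a \emph{target}, and the total rank of $\g$ its \emph{dimension}. The dimension will enter through one property only. The Schur functor $S_\lambda$ of a partition $\lambda$ satisfies (see ref.\cite{Deligne} sec.1)
\begin{equation}
S_\lambda(\C^{m|n})=0\quad\Longleftrightarrow\quad\lambda_{m+1}>n.\label{hook}
\end{equation}
Let $\lambda(d)$ be the square partition with $d+1$ rows and $d+1$ columns. In a target of dimension at most $d$ the object $\g$ is locally free, so the Young symmetrizer of $\lambda(d)$ acts by zero on the corresponding tensor power. We write this as
\begin{equation}
S_{\lambda(d)}\,\g=0.\label{schur}
\end{equation}
An object is \emph{Schur-finite} if some Schur functor kills it, or equivalently if Eq.\ref{schur} holds for some $d$.

\subsection{Jacobi Diagrams and the Expectation Value}
For the facts in this subsection see refs.\cite{BN,CDM}. Let $\A$ be the space of Jacobi diagrams on an oriented interval, modulo the AS, IHX and STU relations and completed by degree. It is a commutative algebra, and closing the interval identifies it with the space of diagrams on a circle. Let $Z(K)\in\A$ be the Kontsevich integral \cite{Kontsevich}, normalized so that
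\begin{equation}
Z(\mathrm{unknot})=1,\qquad Z(K\#K')=Z(K)Z(K').\label{mult}
\end{equation}
Let $\nu\in\A$ be the value of the unknot before this normalization.

A metric Lie algebra $\g$ with a dualizable module $\E$ defines a weight system $w_\E$. One places the bracket at the trivalent vertices, the Casimir on the edges and the action at the vertices on the interval, and takes the trace over $\E$. For a $Q$-manifold this is the contraction of Atiyah cocycles, with values in $H_Q(\M)$, as in ref.\cite{QZ2}.

\begin{defi}\label{def_W}
The expectation value of the Wilson loop is the formal series
\[
\langle W_\E(K)\rangle=\sum_{n\geq0}\hbar^n\,w_\E\big((\nu Z(K))_n\big),
\]
where the subscript $n$ denotes the part of degree $n$.
\end{defi}

Let ${\cal B}$ be the completed space of Jacobi diagrams with free unordered legs. Averaging over all ways of attaching the legs to the interval gives an isomorphism $\chi:{\cal B}\to\A$. Reversal of a knot acts by an involution $\sigma$ of $\A$:
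\begin{equation}
Z(K^r)=\sigma Z(K),\qquad \sigma\chi(D)=(-1)^k\chi(D)\quad\textrm{if $D$ has $k$ legs}.\label{reverse}
\end{equation}

\subsection{The Odd Filtration}
For a connected diagram $D$ with $k$ legs, contraction along $D$ followed by symmetrization in the legs gives a morphism
\[
P_D:\ \g^{\otimes k}\to{\bf 1}.
\]
When $k$ is odd we call $P_D$ an \emph{odd tensor}. The word refers to $k$, not to the parity of the morphism.

By an \emph{odd box} we mean a vertex of odd valence $k$ into which a connected diagram with $k$ legs is inserted, averaged over the $k!$ ways of doing so.

\begin{defi}
$F^N\subset\A$ is the closure of the span of the diagrams that contain $N$ disjoint odd boxes.
\end{defi}

Clearly $\A=F^0\supset F^1\supset\cdots$ and $F^aF^b\subset F^{a+b}$, so each $F^N$ is an ideal. A diagram in ${\cal B}$ with an odd number of legs has a connected component with an odd number of legs. Eq.\ref{reverse} therefore gives
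\begin{equation}
Z(K)-Z(K^r)\in F^1.\label{F1}
\end{equation}
The weight of a diagram with boxes $D_1,\ldots,D_N$ is a contraction of $P_{D_1}\otimes\cdots\otimes P_{D_N}$ with the rest of the diagram. Hence

\begin{Lem}\label{kill}
If every tensor product of $N$ odd tensors of $\g$ vanishes, then $w_\E$ vanishes on $F^N$ in every degree, for every $\E$.
\end{Lem}

Our starting point is the case of super vector spaces.

\begin{Prop}\label{super}
All odd tensors of a finite dimensional complex metric Lie superalgebra vanish.
\end{Prop}
For simple Lie algebras this is classical. We need it with no assumption on the Lie superalgebra, and prove it in the appendix. It already settles the non-negatively graded targets.

\begin{Cor}\label{NQ}
Let $\M$ be a symplectic $NQ$-manifold of degree 2, of any dimension, and $\E$ a graded representation. Then $w_\E$ vanishes on $F^1$.
\end{Cor}
Proof: On $\g=T[-1]\M$ the bracket, the metric and the action on $\E$ have degree zero. So the weight of a diagram is a function on the body of $\M$, and it suffices to evaluate it at each point $x$ of the body. Since $Q$ raises the degree, it preserves the ideal of $x$. The fibre of a representation at $x$ is thus a complex, and its cohomology defines a tensor functor to super vector spaces. The value at $x$ is then the weight for the metric Lie superalgebra $H(\g_x)$ and its module $H(\E_x)$. Now apply prop.\ref{super} and lem.\ref{kill}. $\square$

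\medskip
For a general target the weights are nilpotent functions or higher cohomology classes, and evaluation at points loses them.

\section{Nilpotence of the Odd Tensors}\label{sec_nil}
The aim of this section is the following
\begin{Thm}\label{nilpotence}
For every $d\geq1$ there is an integer $N(d)$ with the following property. Let $\g$ be a metric Lie algebra in any tensor category, with $S_{\lambda(d)}\g=0$. Then
\[
P_{D_1}\otimes\cdots\otimes P_{D_{N(d)}}=0
\]
for all connected diagrams $D_i$ with odd numbers of legs. One can take $N(d)\leq2^{cd^3}$ for an absolute constant $c$.
\end{Thm}

\subsection{Free Modules}
\begin{Lem}\label{free}
There is an integer $e=e(d)$ such that any tensor product of $e$ odd tensors vanishes in every family as in ex.\ref{ex_family} of rank $m|n$ with $m+n\leq2d$.
\end{Lem}
Proof: Let $R_{m|n}$ be the supercommutative algebra generated by the structure constants and the entries of the metric and of the Casimir, subject to the axioms of a metric Lie algebra. There are $v\leq16d^3$ generators, and the relations have degree at most two. Every family of rank $m|n$ is pulled back from the tautological one over $R_{m|n}$, so it suffices to treat the latter.

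The homomorphisms $R_{m|n}\to\C$ are the metric Lie superalgebra structures on $\C^{m|n}$. By prop.\ref{super}, each of them kills all components of all odd tensors. Let $O$ be the ideal of the odd generators, so that $O^{v+1}=0$. By the Nullstellensatz, the images of these components in $R_{m|n}/O$ lie in the nilradical. This ring is Noetherian, so some power $a$ of its nilradical is zero, and any product of $(v+1)a$ components vanishes in $R_{m|n}$. Take for $e$ the largest of these numbers over the finitely many $m|n$. The effective Nullstellensatz \cite{Kollar} allows $a=3^v$. $\square$

\subsection{Splitting off Even and Odd Lines}
We reduce the theorem to lem.\ref{free} by extensions of scalars. Since $\Cat$ is not abelian, a single extension need not be faithful, and we must keep track of what is lost.

First replace $\Cat$ by the category of $\mathbb{Z}_2$-graded objects of $\Cat$ with the Koszul sign rule, so that it contains an odd line $\Pi{\bf 1}$. Let $\widehat\Cat$ be the category of $\C$-linear presheaves of vector spaces on $\Cat$, with the Day tensor product. It is abelian and has all colimits, the tensor product preserves colimits in each variable, and $\Cat$ is a full tensor subcategory.

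For a commutative algebra $A$ in $\widehat\Cat$ and $U\in\Cat$, write $U_A=A\otimes U$. On $A$-modules the functor
\begin{equation}
\Hom_A(U_A,-)=\Hom(U,-)\label{projective}
\end{equation}
is evaluation of a presheaf at $U$, so it is exact and preserves all colimits. We say that a statement about $A$-modules holds \emph{over} an $A$-algebra $A'$ if it holds after applying $A'\otimes_A-$.

\begin{Lem}\label{split}
Let $X$ be a dualizable $A$-module. There are commutative $A$-algebras $A^0,A^+,A^-$, possibly zero, such that
\begin{enumerate}
\item $X$ vanishes over $A^0$, has a direct summand $A^+$ over $A^+$, and has a direct summand $\Pi A^-$ over $A^-$;
\item if $U,U'\in\Cat$, if $f:U_A\to A$ vanishes over $A^0$, and if $f':U'_A\to A$ vanishes over both $A^+$ and $A^-$, then $f\otimes f'=0$.
\end{enumerate}
\end{Lem}
Proof: All tensor products are over $A$. Let $\mathrm{ev}:X^*\otimes X\to A$ and $\delta:A\to X\otimes X^*$ be the evaluation and coevaluation. Put
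\[
A^0=\mathrm{coker}(\mathrm{ev}),\qquad A^+=\big(\Sym X\otimes\Sym X^*\big)/(\delta-1),
\]
and define $A^-$ as $A^+$ with $\Pi X$ in place of $X$. The algebra $A^+$ is the one of ref.\cite{Deligne} sec.2.

The map $\id_X\otimes\mathrm{ev}$ is a split epimorphism, so $X\otimes A^0=0$. The tautological maps $X^*\to A^+$ and $X\to A^+$ give maps $A^+\to A^+\otimes X\to A^+$ whose composite is $\delta=1$. The same applies to $A^-$, which proves the first statement.

Grade $A^+$ by giving $X$ degree $1$ and $X^*$ degree $-1$. Its part of degree zero is the colimit of
\[
A\stackrel{\delta}{\longrightarrow}X\otimes X^*\stackrel{\delta}{\longrightarrow}\Sym^2X\otimes\Sym^2X^*\stackrel{\delta}{\longrightarrow}\cdots.
\]
As $f'$ vanishes over $A^+$ and the functor in Eq.\ref{projective} preserves colimits, we have $\delta^a\circ f'=0$ for all large $a$. Up to a non-zero factor $\delta^a$ is the coevaluation of $\Sym^aX$, so by duality $f'\otimes\id_{\Sym^aX}=0$. In the same way, the vanishing over $A^-$ gives $f'\otimes\id_{\wedge^aX}=0$ for all large $a$. Fix an $a\geq1$ for which both hold.

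A Young diagram with $s=a^2$ boxes has a row or a column of length at least $a$. So each Schur summand of $X^{\otimes s}$ is a summand of $\Sym^aX\otimes X^{\otimes(s-a)}$ or of $\wedge^aX\otimes X^{\otimes(s-a)}$, and hence $f'\otimes\id_{X^{\otimes s}}=0$. Now $X$ is a retract of $X\otimes X^*\otimes X$, and by iteration of $X^{\otimes s}\otimes(X^*)^{\otimes(s-1)}$. We conclude that
\begin{equation}
f'\otimes\id_X=0.\label{faithful}
\end{equation}
Finally, $f$ vanishes over $A^0$, so by the exactness of Eq.\ref{projective} it factors through $\mathrm{ev}$. Thus $f\otimes f'$ factors through $\id_{X^*\otimes X}\otimes f'$, which is zero by Eq.\ref{faithful}. $\square$

\begin{rmk}
The integer $a$ depends on $f'$, but it has disappeared from Eq.\ref{faithful}. This is the source of the uniformity in thm.\ref{nilpotence}, and it requires both $A^+$ and $A^-$.
\end{rmk}

\subsection{Proof of Thm.\ref{nilpotence}}
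Let $e$ be as in lem.\ref{free} and write $A^{m|n}=A\otimes\C^{m|n}$. We prove the following statement by descending induction on $j=2d+1,\ldots,0$.
\begin{quote}
$(H_j)$\quad Let $A$ be a commutative algebra in $\widehat\Cat$ such that $\g_A\cong A^{m|n}\oplus X$ as an $A$-module, with $m+n=j$. Then every tensor product of $(2d+1-j)e$ odd tensors vanishes over $A$.
\end{quote}
If $j=2d+1$, then $m>d$ or $n>d$, so $S_{\lambda(d)}(\C^{m|n})\neq0$ by Eq.\ref{hook}. But $A\otimes S_{\lambda(d)}(\C^{m|n})$ is a summand of $S_{\lambda(d)}\g_A=0$. Hence $A=0$, and even the empty product vanishes.

Let $j\leq2d$. The module $X$ is dualizable, being a summand of $\g_A$, so lem.\ref{split} applies. Write the given product as $f\otimes f'$, where $f$ has $e$ factors and $f'$ has $(2d-j)e$ factors.

Over $A^0$ the module $\g$ is free of rank $m|n$. Morphisms between finite sums of $A^0$ and $\Pi A^0$ are matrices over the supercommutative algebra $R=\Hom({\bf 1},A^0)\oplus\Hom(\Pi{\bf 1},A^0)$. So $\g$ becomes a family over $R$ in the sense of ex.\ref{ex_family}, and $f$ vanishes over $A^0$ by lem.\ref{free}.

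Over $A^+$ and $A^-$ one more line splits off, so $f'$ vanishes over both by $(H_{j+1})$. Lem.\ref{split} gives $f\otimes f'=0$, which proves $(H_j)$.

The theorem is $(H_0)$ for $A={\bf 1}$, with $N(d)=(2d+1)e$. $\square$

\section{Knots with Equal Wilson Loops}\label{sec_WL}
It remains to find distinct knots whose Kontsevich integrals agree modulo $F^N$.

\subsection{Cables and Connected Sums}
Let $C(L)$ be the $(2,1)$-cable of a knot $L$. We use three classical facts.
\begin{enumerate}
\item An oriented knot is a connected sum of oriented prime knots, uniquely up to order \cite{Schubert1}.
\item For $q$ odd, the $(2,q)$-cable of a non-trivial oriented knot $L$ is prime, and it determines $q$ and the oriented knot $L$ (ref.\cite{Schubert2}, see also ref.\cite{Budney}). The reverse of $C(L)$ is $C(L^r)$, and its mirror image is a $(2,-1)$-cable.
\item The prime knot $J=8_{17}$ is not isotopic to $J^r$ \cite{Kawauchi}.
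\end{enumerate}
We also use the cabling formula of Le and Murakami \cite{LM} (see ref.\cite{CDM} ch.9):
\begin{equation}
Z(C(L))=\gamma\big(Z(L)\big).\label{cable}
\end{equation}
Here $\gamma:\A\to\A$ is linear and independent of $L$. It doubles the interval, sums over all lifts of the vertices on it, and inserts the result in a fixed series of diagrams that joins the two strands into one. It does not lower the degree, and $\gamma(1)=1$ since the cable of the unknot is the unknot. As it does nothing inside the boxes,
\begin{equation}
\gamma(F^N)\subset F^N.\label{cableF}
\end{equation}

\subsection{Finite Differences}
Fix an even integer $N\geq2$. For $0\leq j\leq N$ put
\[
K_j=C\big(J^{\#(N-j)}\,\#\,(J^r)^{\#j}\big).
\]
Let $K^+$ be the connected sum of $\binom Nj$ copies of $K_j$ over all even $j$, and $K^-$ the same sum over all odd $j$.

\begin{Prop}\label{difference}
$Z(K^+)\equiv Z(K^-)$ modulo $F^N$.
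\end{Prop}
Proof: By Eq.\ref{F1} we can write $Z(J)=u+o$ and $Z(J^r)=u-o$, where $o\in F^1$, and both $o$ and $u-1$ have no term of degree zero. For commuting variables $\epsilon_1,\ldots,\epsilon_N$ consider
\[
z(\epsilon)=\gamma\Big(\prod_{i=1}^N(u+\epsilon_io)\Big).
\]
By Eq.\ref{cableF}, the coefficient of a monomial of total degree $s$ in $\epsilon$ lies in $F^s$. Since $F^aF^b\subset F^{a+b}$, the same is true of $\log z(\epsilon)$, which is a polynomial in $\epsilon$ in each degree of $\A$. Now form
\[
\Delta=\sum_{\epsilon\in\{\pm1\}^N}\epsilon_1\cdots\epsilon_N\,\log z(\epsilon).
\]
A monomial contributes only if it contains every $\epsilon_i$ to an odd power, and then its total degree is at least $N$. So $\Delta\in F^N$.

If exactly $j$ of the signs are negative, then $z(\epsilon)=Z(K_j)$ by Eqs.\ref{mult},\ref{cable}. As $\A$ is commutative, it follows that $\Delta=\log Z(K^+)-\log Z(K^-)$. Therefore $Z(K^+)-Z(K^-)=Z(K^-)(\exp\Delta-1)$ lies in the closed ideal $F^N$. $\square$

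\begin{Cor}\label{many}
For every $r\geq1$ the knots
\[
L_i=C\big((K^+)^{\#i}\,\#\,(K^-)^{\#(r-i)}\big),\qquad 0\leq i\leq r,
\]
are prime and pairwise distinct, even up to reversal and mirror image. Their Kontsevich integrals agree modulo $F^N$.
\end{Cor}
Proof: The last statement follows from prop.\ref{difference} and Eqs.\ref{mult},\ref{cable},\ref{cableF}.

By the three facts above, $K_0,\ldots,K_N$ are distinct oriented prime knots. The factor $K_0$ occurs once in $K^+$ and does not occur in $K^-$. So it occurs exactly $i$ times in the companion of $L_i$, and the $L_i$ are distinct oriented prime knots.

Reversal exchanges $K_j$ and $K_{N-j}$. Since $N$ is even, it fixes $K^+$ and $K^-$, and hence each $L_i$. The mirror image of $L_i$ is a $(2,-1)$-cable, so it is none of the $L_{i'}$. $\square$

\medskip
We can now collect the results.

\begin{Thm}\label{main}
For all $d,r\geq1$ there are prime knots $L_0,\ldots,L_r$, pairwise distinct even up to reversal and mirror image, such that
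\[
\langle W_\E(L_0)\rangle=\cdots=\langle W_\E(L_r)\rangle
\]
to all orders in $\hbar$, simultaneously for
\begin{enumerate}
\item every target of dimension at most $d$ and every representation $\E$;
\item more generally, every metric Lie algebra with $S_{\lambda(d)}\g=0$ in any tensor category, and every dualizable module $\E$;
\item every symplectic $NQ$-manifold of degree 2 with a graded representation, and every complex metric Lie superalgebra with a finite dimensional module, of any finite dimension.
\end{enumerate}
\end{Thm}
Proof: Take the knots of cor.\ref{many} for an even $N\geq N(d)$. Since $F^N$ is an ideal, the series $\nu Z(L_i)$ agree modulo $F^N$, so we need only know that $w_\E$ vanishes on $F^N$. In the second case this is thm.\ref{nilpotence} with lem.\ref{kill}, and the first case is contained in it by Eq.\ref{schur}. In the third case $w_\E$ vanishes already on $F^1$, by cor.\ref{NQ} and prop.\ref{super}. $\square$

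\begin{rmk}
Every object of a pre-Tannakian category of moderate growth over $\C$ is Schur-finite \cite{Deligne}. So no metric Lie algebra in such a category, with all of its modules together, separates knots.
\end{rmk}

\section{Summary and Open Problems}\label{sec_sum}
We have shown that the Wilson loops of a finite dimensional target, in all representations and to all orders, are never a complete knot invariant. This remains so when all targets up to a given dimension are used together. The next proposition shows how much is covered as $d$ grows. It is a standard piece of invariant theory, going back to Kontsevich \cite{KontsevichF} (see also ref.\cite{HV}), and is not used in the proof of thm.\ref{main}.

\begin{Prop}\label{exhaustive}
For every $n$ there is a target as in ex.\ref{ex_family}, with a representation, whose weight system is injective on $\A$ in degrees at most $n$.
\end{Prop}
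Proof: Let $V=\C^m$ with its standard metric, and $E=\C^m$. Let $R$ be the ring of polynomials on $\wedge^3V\oplus(V\otimes\mathrm{End}\,E)$, modulo the Jacobi identity and the module identity. Then $R\otimes V$ is a family with representation $R\otimes E$.

Take $m$ large compared with $n$. By the fundamental theorems of invariant theory, the $O(m)\times GL(m)$-invariant polynomials of degree at most $2n$ form the space of Jacobi diagrams on unions of circles with at most $2n$ vertices, modulo AS only. By complete reducibility, the invariants in the ideal are the contractions of one of the two identities with further tensors. These are the IHX and STU relations. They preserve the numbers of circles and of connected components, so $\A$ embeds in $R$ in this range. $\square$

\medskip
Thus every complex valued Vassiliev invariant occurs in thm.\ref{main} for some $d$. Our knots depend on $d$, and we have not been able to remove this dependence. By prop.\ref{exhaustive}, to do so would be the same as to disprove the conjecture that complex valued Vassiliev invariants separate knots. What we obtain in this direction is a criterion. The element $\Delta$ in the proof of prop.\ref{difference} is primitive, being a difference of logarithms of Kontsevich integrals. So the conjecture is false as soon as, for a single $N$, the ideal $F^N$ contains no non-zero primitive element. The odd Vassiliev conjecture, which is the hypothesis of ref.\cite{Kup}, is the case $N=1$.

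Our knots are satellites, and we do not know whether a finite dimensional target can separate the unoriented hyperbolic knots. Nor have we addressed the dual question of ref.\cite{BQZ}, whether the Wilson loops give all gauge invariant functions of generalized flat connections.

\appendix
\section{Proof of Prop.\ref{super}}
The idea of reducing a weight system to simple factors is due to Vogel \cite{Vogel}, and lem.\ref{isotropic} undoes the double extension of Medina and Revoy \cite{MR}.

We use the functor of points. The symmetric tensor $P_D$ is determined by its values $P_D(x,\ldots,x)$ on the even elements $x\in\g\otimes\Lambda$, where $\Lambda$ is an auxiliary Grassmann algebra. Koszul signs are understood.

Let $D$ be connected with an odd number of legs. If a vertex carries two legs, then $P_D=0$ because $[x,x]=0$. Otherwise, removing the legs leaves a connected graph whose vertices have valence two or three. If this graph is a circle, then $D$ is a wheel with an odd number of legs, which vanishes by reflection and AS. So we may assume that $D$ is a trivalent graph $\Gamma$ with $h\geq2$ loops, with legs attached along its edges.

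The value of $P_D$ is then the contraction of brackets along $\Gamma$, with one $\ad_x$ inserted for each leg. Let $\mathfrak d$ be the Lie superalgebra of all derivations of $\g$ that are skew for the metric. It contains $\ad\,\g$. Inserting an even $Y\in\mathfrak d\otimes\Lambda$ in place of $\ad_x$ defines $P(\g,Y)$, a $\mathfrak d$-invariant polynomial on $\mathfrak d$, homogeneous of odd degree. We prove by induction on $\dim\g$ that
\begin{equation}
P(\g,Y)=0.\label{claim}
\end{equation}

\subsection{Reduction to a Minimal Ideal}
\begin{Lem}\label{isotropic}
Let $I\subset\g$ be an ideal with $I\subset I^\perp$, such that $Y$ preserves $I\otimes\Lambda$. Let $\bar Y$ be the induced derivation of the metric Lie superalgebra $\bar\g=I^\perp/I$. Then $P(\g,Y)=P(\bar\g,\bar Y)$.
\end{Lem}
Proof: Choose a decomposition of super vector spaces $\g=I'\oplus\bar\g\oplus I$, where $I'$ is isotropic and dual to $I$, and $\bar\g$ is orthogonal to both. Expand every Casimir accordingly. In each term, the two ends of an edge other than a leg are labelled $(\bar\g,\bar\g)$, $(I,I')$ or $(I',I)$.

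The tensors at the vertices are $(a,[b,c])$ and $(a,Yb)$. If one argument lies in $I$ and another in $I^\perp=\bar\g\oplus I$, they vanish. In a non-zero term, let $S$ be the set of vertices having an end labelled $I$. Each has exactly one such end, and its other ends, of which there is at least one, are labelled $I'$.

The total numbers of labels $I$ and $I'$ are equal. So every vertex of $S$ is bivalent, and no label $I'$ occurs outside $S$. Hence no edge leaves $S$. The graph is connected and has a trivalent vertex, so $S$ is empty. Only the term with all labels $\bar\g$ remains. $\square$

\medskip
Let $I$ be a minimal non-zero $\mathfrak d$-stable ideal. The ideal $I\cap I^\perp$ is stable, so it is $I$ or $0$. In the first case Eq.\ref{claim} follows from the lemma and the induction hypothesis. In the second case $\g=I\oplus I^\perp$, and $P$ is the sum of the contributions of the two ideals because $\Gamma$ is connected. Induction applies again, unless $\g=I$.

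We may therefore assume that $\g$ has no proper non-zero $\mathfrak d$-stable ideal. If $\g$ is abelian, then $P=0$. Otherwise $\g$ is differentiably simple, and the theorem of Kac and Cheng \cite{Kac,Cheng} states that
\begin{equation}
\g=\mathfrak s\otimes\wedge(\theta_1,\ldots,\theta_n),\qquad
\mathrm{Der}\,\g=\mathrm{Der}\,\mathfrak s\otimes\wedge(\theta)+1\otimes\mathrm{Der}\wedge(\theta),\label{cheng}
\end{equation}
where $\mathfrak s$ is a simple Lie superalgebra and $n\geq0$.

\subsection{The Case $n\geq1$}
Put $B=\wedge(\theta)\otimes\Lambda$. By Eq.\ref{cheng} there is an even $\Lambda$-linear derivation $v$ of $B$ such that $Y(ba)=v(b)a+bY(a)$ for $b\in B$. The ideal $\mathfrak j\subset B$ generated by the $n$ odd elements $v(\theta_i)$ satisfies
\[
v(B)\subset\mathfrak j,\qquad\mathfrak j^{\,n+1}=0.
\]
Place the operator $\exp(\tau_lY)$ on each edge $l$ of $\Gamma$, with formal variables $\tau_l$. Up to a non-zero factor, $P(\g,Y)$ is a Taylor coefficient of the resulting contraction, so it suffices to show that the latter is zero.

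The operators $\exp(\tau Y)$ commute and preserve the bracket and the metric, so we can move them off a spanning tree of $\Gamma$. The contraction becomes
\begin{equation}
T(\Omega_1\otimes\cdots\otimes\Omega_h),\qquad\Omega_j=\big(1\otimes\exp(\xi_jY)\big)\Omega.\label{tree}
\end{equation}
Here $T$ is the tensor of the tree, with $2h$ arguments, $\Omega$ is the Casimir, and the $\xi_j$ are linear in the $\tau_l$.

The bracket is $B$-bilinear. Since $\g=[\g,\g]$ and the metric is invariant, multiplication by an element of $B$ is self-adjoint. This has two consequences. First, an element of $B$ can be moved from any argument of $T$ to any other. Second, $\Omega$ is killed by the operators $y_i=\theta_i\otimes1-1\otimes\theta_i$. As $\g\otimes\g$ is a free module over the exterior algebra on the $y_i$, we get $\Omega=y_1\cdots y_n\Omega'$ for some $\Omega'$. Thus
\[
\Omega_j=\prod_{i=1}^n\big(\theta_i\otimes1-1\otimes\exp(\xi_jv)\theta_i\big)\cdot\big(1\otimes\exp(\xi_jY)\big)\Omega'.
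\]
Inside $T$, the product acts as multiplication of one argument by $\prod_i(\theta_i-\exp(\xi_jv)\theta_i)$, a series with coefficients in $\mathfrak j^{\,n}$. There are $h\geq2$ such factors in Eq.\ref{tree}, and $\mathfrak j^{\,2n}=0$. So the contraction vanishes.

\subsection{The Simple Case}
By Kac's classification \cite{Kac} (see ref.\cite{BKLS} for the invariant forms), a simple Lie superalgebra with an even invariant metric is either basic classical, which includes the simple Lie algebras, or a Hamiltonian superalgebra $H(2m)$ with $m\geq3$. The metric is unique up to a factor. The derivations are listed in ref.\cite{Kac} sec.5.1.

Suppose that a Lie superalgebra $\mathfrak a$ acts on $\g$ by skew derivations, and that $\mathfrak t\subset\mathfrak a$ is an even abelian subalgebra such that
\begin{enumerate}
\item $\mathfrak a=\mathfrak t+[\mathfrak a,t_0]$ for some $t_0\in\mathfrak t$;
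\item some automorphism of $\g$ preserves the metric and conjugates the action of each $t\in\mathfrak t$ to that of $-t$.
\end{enumerate}
By the second condition, the restriction of $P$ to $\mathfrak t$ is an even function. Having odd degree, it is zero. By the first condition, the formal map $(\xi,t)\mapsto\exp(\ad_\xi)(t_0+t)$ from $\mathfrak a\times\mathfrak t$ to $\mathfrak a$ is a submersion at the origin. So the invariant polynomial $P$ vanishes on all of $\mathfrak a$.

This applies in the following cases. In each, $\mathfrak t$ is a Cartan subalgebra of the even part of $\mathfrak a$. It acts diagonally and is its own centralizer in $\mathfrak a$, which gives the first condition.
\begin{itemize}
\item For $\g$ basic classical and not of the form $\mathfrak{psl}(p|p)$, all derivations are inner. Take $\mathfrak a=\g$ and the Chevalley automorphism. It preserves the metric because it does so on $\mathfrak t$.
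\item For $\g=\mathfrak{psl}(p|p)$ with $p\geq3$, take $\mathfrak a=\mathrm{Der}\,\g=\mathfrak{pgl}(p|p)$ and the negative supertranspose. The same automorphism serves for $\g=\mathfrak a=\mathfrak{gl}(p|p)$ with the supertrace form.
\item For $\g=\mathfrak{psl}(2|2)$, the superalgebra $\mathfrak a=\mathrm{Der}\,\g$ has even part $\mathfrak{sl}_2^{\oplus3}$ and odd part $\C^2\otimes\C^2\otimes\C^2$. Take the product of the three Weyl elements of $SL_2^3$. This group has no non-trivial characters, so it preserves the metric.
\end{itemize}

It remains to treat $H(2m)$ for $m\geq3$. Let $\mathfrak{po}=\wedge(\theta_1,\ldots,\theta_{2m})$, with the Poisson bracket and the metric $\int fg$ given by the Berezin integral. The constants form an isotropic central ideal $I$, and $H(2m)=I^\perp/I$. The derivations of $H(2m)$ are spanned by $\ad\,\mathfrak{po}$ and the grading operator $\deg-2$. The latter rescales the metric by $2m-4\neq0$, so $\mathfrak d=\ad\,\mathfrak{po}$. By lem.\ref{isotropic} it suffices to show that $P_D=0$ for $\mathfrak{po}$.

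Let $*_s$ be the Clifford product on $\wedge(\theta)$ with $\theta_i*_s\theta_j+\theta_j*_s\theta_i=s\delta_{ij}$. The supercommutator divided by $s$, together with the metric $\int f*_sg=\int fg$, gives a family of metric Lie superalgebras that depends polynomially on $s$ and equals $\mathfrak{po}$ at $s=0$. For $s\neq0$ it is isomorphic to $\mathfrak{gl}(2^{m-1}|2^{m-1})$ with a multiple of the supertrace form, where $P_D=0$ as we have just seen. Being polynomial in $s$, the tensor $P_D$ vanishes at $s=0$ too. This proves Eq.\ref{claim}, and with it prop.\ref{super}. $\square$

\end{document}
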